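\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\ConvO}{\mathrm{Conv}_{(0)}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}

\title[Equivariant Endomorphisms via Hinge Functions]{Equivariant Endomorphisms of Convex Functions via Hinge Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Hofst\"atter and Knoerr that classifies the continuous, additive and $\GL(n)$-equivariant endomorphisms of the space of convex functions finite near the origin. No distributions are used: the representing measure is read off from the image of a single hinge function. The classifications for finite convex functions and for all proper, lower semi-continuous convex functions are recovered as well.
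\end{abstract}

\maketitle

\section{Introduction}

A basic problem in convex geometry is to describe the maps on convex bodies that respect Minkowski addition and commute with a given group of transformations. For the general linear group, the answer is classical.

\begin{theorem}[Schneider \cite{Sch}]
Let $n\ge2$. The continuous, Minkowski additive, translation-invariant and $\GL(n)$-equivariant self-maps of the space of convex bodies in $\RR^n$ are exactly the maps $K\mapsto c(K+(-K))$ with $c\ge0$.
\end{theorem}

For the rotation group, the monotone maps of this kind were determined by Kiderlen \cite{Kid}, and Hofst\"atter and Schuster \cite{HS} extended them to log-concave functions. Hofst\"atter and Knoerr \cite{HK} then found the functional counterpart of Schneider's theorem. Their result, on which the classification of equivariant valuations in \cite{HK2} also rests, is the subject of this note.

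\medskip

Let $n\ge1$, and write $\Conv(\RR^n)$ for the set of lower semi-continuous convex functions $f:\RR^n\to(-\infty,\infty]$ with $f\not\equiv\infty$, endowed with epi-convergence. The functions that are finite near $0$ form the subspace $\ConvO(\RR^n)$, and those that are finite everywhere form $\Conv(\RR^n,\RR)$. A map $\Psi$ between such spaces is \emph{additive} if $\Psi(f+g)=\Psi(f)+\Psi(g)$ whenever $f$, $g$ and $f+g$ lie in its domain, and \emph{$\GL(n)$-equivariant} if $\Psi(f\circ\eta)=\Psi(f)\circ\eta$ for $\eta\in\GL(n)$. It is \emph{monotone} if it preserves the pointwise order, and \emph{dually translation-invariant} if $\Psi(f+\ell)=\Psi(f)$ for all linear $\ell$. Put $\RR^\times=\RR\setminus\{0\}$.

\begin{MainTheorem}[Hofst\"atter--Knoerr \cite{HK}]\label{thmA}
The continuous, additive and $\GL(n)$-equivariant maps $\Psi:\ConvO(\RR^n)\to\ConvO(\RR^n)$ are exactly the maps
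\begin{equation}\label{eq:main}
\Psi(f)[x]=cf(0)+\int_{\RR^\times}\frac{f(sx)-f(0)}{|s|^2}\,d\nu(s),\qquad f\in\ConvO(\RR^n),\ x\in\RR^n,
\end{equation}
where $c\in\RR$ and $\nu$ is a compactly supported non-negative Borel measure on $\RR$ with $\int_{\RR^\times}|s|^{-1}d\nu(s)<\infty$. Such a map determines $c$ and $\nu|_{\RR^\times}$, and it is
\begin{itemize}
\item monotone precisely when $\int_{\RR^\times}|s|^{-2}d\nu(s)\le c$;
\item dually translation-invariant precisely when $\int_{\RR^\times}s^{-1}d\nu(s)=0$.
\end{itemize}
\end{MainTheorem}

The proof in \cite{HK}, which is the only earlier one we know of, goes through distributions. A theorem of Knoerr \cite{Kno}, modelled on work of Goodey and Weil \cite{GW}, represents $f\mapsto\Psi(f)[x]$ by a compactly supported distribution. The structure theorems for distributions supported in a point or a line reduce it to a distribution $u$ on $\RR$. Then $\nu=s^2u$ is shown to be positive, and a chain of approximations recovers $\Psi$ from $\nu$.

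We replace this route by two identities. Equivariance passes by continuity to linear maps of rank one, which gives a functional $L$ on $\Conv(\RR,\RR)$ such that
\[
\Psi(f)[x]=L\big(s\mapsto f(sx)\big)
\]
for finite $f$. Writing $t_+=\max\{t,0\}$, and $F$ for the image of $y\mapsto(y_1-1)_+$ under $\Psi$, we obtain in particular
\[
L\big(s\mapsto(s-r)_+\big)=r\,F(e_1/r),\qquad r>0.
\]
The right-hand side is convex in $r$ because $F$ is convex. The Stieltjes measure of its derivative is $s^{-2}\nu$ on $(0,\infty)$, and the negative half-line is treated alike. Formula \eqref{eq:main} then follows for piecewise affine $f$ by linearity, and for all $f$ by density.

The converse direction also becomes shorter. In \cite{HK}, the image of a function that is not finite is defined by a distinction of three cases, and its convexity and its continuous dependence on $f$ require separate estimates. We use the integral \eqref{eq:main} at every point. Convexity is then evident, and continuity takes one application each of Fatou's lemma and dominated convergence.

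\medskip

The same argument classifies the maps defined only on $\Conv(\RR^n,\RR)$, and it leads quickly to the companion result for $\Conv(\RR^n)$. Let $I_y$ be the function that equals $0$ at $y$ and $\infty$ elsewhere.

\begin{MainTheorem}[Hofst\"atter--Knoerr \cite{HK}]\label{thmB}
The continuous, additive and $\GL(n)$-equivariant maps $\Psi:\Conv(\RR^n)\to\Conv(\RR^n)$ are exactly the constant maps with value $0$ or $I_0$ and the maps $\Psi(f)[x]=cf(\tau x)$ with $c>0$ and $\tau\in\RR^\times$.
\end{MainTheorem}

Several ingredients are borrowed. The passage from invertible to singular maps was used for convex sets by Gardner, Hug and Weil \cite[Lem.~4.1]{GHW}. Testing linear statements about convex functions on the \emph{hinge functions} $(s-r)_+$ goes back at least to Hardy, Littlewood and P\'olya \cite{HLP}; see \cite{BR} for convexity preserving operators. Hinge functions occur in \cite{HK} too, both in the study of $\nu$ after it has been constructed and in the description of endomorphisms in one variable. Our rescaling argument for the boundedness of the support is the usual one (compare \cite{Kno}). From \cite{HK} we keep the proof that finite functions have finite images, the use of dominated convergence, and the idea of testing on $I_y$ for Theorem~\ref{thmB}. Fatou's lemma is used in \cite{HS,HK} for the lower semi-continuity of related integrals.

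\medskip

Section~\ref{sec:prelim} collects the textbook facts that we need. In Section~\ref{sec:hinge} we construct the functional $L$ and the measure, and Section~\ref{sec:proofs} completes the proofs of both theorems.

\section{Preliminaries on Convex Functions}\label{sec:prelim}

Our references for convex analysis are \cite{Roc,RW}. A convex function $f$ is continuous on the interior of $\dom f=\{f<\infty\}$. If $0\in\interior\dom f$, then by \cite[Thm.~6.1]{Roc}
\begin{equation}\label{eq:shrink}
\lambda y\in\overline{\dom f}\ \text{ for some }\lambda>1\quad\Longrightarrow\quad y\in\interior\dom f.
\end{equation}
Epi-convergence $f_j\to f$ means that, for every $x\in\RR^n$,
\begin{equation}\label{eq:epi}
f(x)\le\liminf_{j\to\infty}f_j(x_j)\quad\text{whenever }x_j\to x,
\end{equation}
and that $f_j(x_j)\to f(x)$ for at least one sequence $x_j\to x$. It comes from a metrizable topology on $\Conv(\RR^n)$.

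\begin{lemma}[{\cite[Thm.~7.17]{RW}}]\label{lem:epi}
Let $f_j,f\in\Conv(\RR^n)$ with $\interior\dom f\neq\emptyset$. Then $f_j\to f$ if and only if $f_j(x)\to f(x)$ for all $x$ in a dense subset of $\RR^n$. In that case, the convergence is uniform on compact subsets of $\interior\dom f$.
\end{lemma}

In particular, epi-convergence to a finite function is the same as pointwise convergence.

We call a maximum of finitely many affine functions \emph{polyhedral}. Polyhedral functions are dense in $\Conv(\RR^n)$. Indeed, each $f\in\Conv(\RR^n)$ is the supremum of countably many affine functions, and an increasing sequence of continuous functions epi-converges to its supremum.

The next lemma contains the one estimate that we need.

\begin{lemma}\label{lem:slope}
Let $f_j\to f$ in $\ConvO(\RR^n)$, let $x_j\to x$, and let $a<0<b$ satisfy $ax,bx\in\interior\dom f$. Then there is $C>0$ such that, for all large $j$,
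\begin{align*}
f_j(sx_j)-f_j(0)&\ge -C|s|\quad\text{for } s\in\RR,\\
f_j(sx_j)-f_j(0)&\le C|s|\quad\text{for } s\in[a,b].
\end{align*}
\end{lemma}

\begin{proof}
By convexity, $q_j(s)=(f_j(sx_j)-f_j(0))/s$ is a non-decreasing function from $\RR^\times$ to $[-\infty,\infty]$. By Lemma~\ref{lem:epi}, $q_j(a)$ and $q_j(b)$ have finite limits. Hence, for some $C$ and all large $j$, we have $q_j(s)\ge-C$ if $s\ge a$ and $q_j(s)\le C$ if $s\le b$. Now multiply by $s$.
\end{proof}

Since $0\in\interior\dom f$, suitable $a$ and $b$ exist for every $x$, so the lower bound is always available. We close with a standard fact in one variable.

\begin{lemma}\label{lem:stieltjes}
Let $H:(0,\infty)\to\RR$ be convex with $H(r)=0$ for all large $r$. Then there is a unique non-negative Borel measure $\mu$ on $(0,\infty)$ such that
\[
H(r)=\int_{(0,\infty)}(s-r)_+\,d\mu(s),\qquad r>0,
\]
and its support is bounded.
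\end{lemma}

\begin{proof}
The integral equals $\int_r^\infty\mu((t,\infty))\,dt$. The requirement is therefore that $\mu((t,\infty))=-H'(t)$ for $t>0$, where $H'$ is the right derivative. As $H'$ is non-decreasing, right-continuous and eventually zero, this holds exactly for the Lebesgue--Stieltjes measure of $H'$.
\end{proof}

\section{Endomorphisms and Hinge Functions}\label{sec:hinge}

Throughout this section, $\Psi:\Conv(\RR^n,\RR)\to\Conv(\RR^n)$ is continuous, additive and $\GL(n)$-equivariant. Real numbers are identified with constant functions. The function $\Psi(0)=2\Psi(0)$ takes no values other than $0$ and $\infty$, and its domain is non-empty, convex and $\GL(n)$-invariant. Thus
\begin{equation}\label{eq:zero}
\Psi(0)=0\qquad\text{or}\qquad\Psi(0)=I_0.
\end{equation}

\subsection{Reduction to One Variable}
Let $e_1$ be the first standard basis vector, and let $y_1$ be the first coordinate of $y\in\RR^n$. For $g\in\Conv(\RR,\RR)$ we set
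\[
L(g)=\Psi\big(y\mapsto g(y_1)\big)[e_1].
\]

\begin{lemma}\label{lem:line}
Suppose that $\Psi(0)=0$. Then $L$ is real-valued, continuous, additive and positively homogeneous, and
\begin{equation}\label{eq:line}
\Psi(f)[x]=L\big(s\mapsto f(sx)\big),\qquad f\in\Conv(\RR^n,\RR),\ x\in\RR^n.
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is finite, then $f/j\to0$, so $\Psi(f)/j=\Psi(f/j)\to0$ pointwise and $\Psi(f)$ is finite. By Lemma~\ref{lem:epi}, $\Psi$ therefore preserves pointwise convergence of sequences in $\Conv(\RR^n,\RR)$. Hence $L$ is real-valued, continuous and additive. The identity $L(\lambda g)=\lambda L(g)$ follows for rational $\lambda\ge0$ by additivity, and for all $\lambda\ge0$ by continuity.

Given $x$, consider the linear map $Ay=y_1x$ and choose $\eta_j\in\GL(n)$ with $\eta_j\to A$. Since $f$ and $\Psi(f)$ are continuous,
\[
\Psi(f)[x]=\lim_{j\to\infty}\Psi(f)[\eta_je_1]=\lim_{j\to\infty}\Psi(f\circ\eta_j)[e_1]=\Psi(f\circ A)[e_1].
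\]
This is \eqref{eq:line}.
\end{proof}

\subsection{Construction of the Measure}
Call a non-negative Borel measure $\mu$ on $\RR^\times$ \emph{admissible} if its support is bounded and $\int|s|\,d\mu(s)<\infty$. Its total mass may be infinite. The relation $d\nu=s^2d\mu$ matches the admissible measures with the restrictions to $\RR^\times$ of the measures $\nu$ in Theorem~\ref{thmA}, and it turns the right-hand side of \eqref{eq:main} into
\begin{equation}\label{eq:model}
\Psi_{c,\mu}(f)[x]:=cf(0)+\int_{\RR^\times}\big(f(sx)-f(0)\big)\,d\mu(s).
\end{equation}

\begin{proposition}\label{prop:hinge}
Suppose that $\Psi(0)=0$, and put $c=L(1)$. Then there is an admissible measure $\mu$ such that $\Psi(f)=\Psi_{c,\mu}(f)$ for all polyhedral $f$.
\end{proposition}

\begin{proof}
For $r\ge0$ let $h_r^\pm(s)=(\pm s-r)_+$ and $H_\pm(r)=L(h_r^\pm)$. If $F=\Psi(y\mapsto(y_1-1)_+)$, then \eqref{eq:line} gives
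\[
H_\pm(r)=r\,F(\pm e_1/r),\qquad r>0.
\]
The convex function $F$ is a supremum of affine functions $\alpha+\langle v,\cdot\rangle$. So $H_\pm$ is the supremum of the corresponding functions $r\mapsto\alpha r\pm v_1$, and it is convex on $(0,\infty)$.

Moreover, $H_\pm(r)=0$ for large $r$. For if $H_\pm(r_j)\ne0$ and $r_j\to\infty$, then the convex functions $g_j=h^\pm_{r_j}/|H_\pm(r_j)|$ tend to $0$ pointwise while $|L(g_j)|=1$, contradicting the continuity of $L$.

Apply Lemma~\ref{lem:stieltjes} to $H_+$ and $H_-$, reflect the second measure to $(-\infty,0)$, and add the two. This gives a non-negative measure $\mu$ on $\RR^\times$ with bounded support and
\[
L(h_r^\pm)=\int_{\RR^\times}h_r^\pm\,d\mu,\qquad r>0.
\]
By the continuity of $L$ and monotone convergence, this also holds for $r=0$. In particular, $\int|s|\,d\mu(s)=L(h_0^+)+L(h_0^-)<\infty$, so $\mu$ is admissible.

We now know that
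\begin{equation}\label{eq:L}
L(g)=cg(0)+\int_{\RR^\times}\big(g(s)-g(0)\big)\,d\mu(s)
\end{equation}
for $g=1$ and for $g=h_r^\pm$, $r\ge0$. Every polyhedral $g$ on $\RR$ is a linear combination of these functions: use $1$, $h_0^+$ and $h_0^-$ to match $g$ near $0$, and one further hinge function for each kink in $\RR^\times$. Both sides of \eqref{eq:L} are real-valued, additive and positively homogeneous on polyhedral functions, so they extend linearly to differences of such functions. Hence \eqref{eq:L} holds for all polyhedral $g$. Taking $g(s)=f(sx)$ and using \eqref{eq:line} proves the claim.
\end{proof}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{sec:proofs}

We first check that \eqref{eq:model} defines an endomorphism with the required properties.

\begin{theorem}\label{thm:model}
Let $c\in\RR$ and let $\mu$ be admissible. Then $\Psi_{c,\mu}$ is a continuous, additive and $\GL(n)$-equivariant map $\ConvO(\RR^n)\to\ConvO(\RR^n)$, and it sends finite functions to finite functions.
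\end{theorem}

\begin{proof}
Write $\Phi=\Psi_{c,\mu}$, let $K$ be the closure of $\supp\mu$ in $\RR$, and fix $R>0$ with $K\subseteq[-R,R]$. By Lemma~\ref{lem:slope} for constant sequences, the integrand in \eqref{eq:model} is bounded below by an integrable function $-C|s|$. If $\pm Rx\in\interior\dom f$, it is also bounded above by $C|s|$ on $K$. Thus $\Phi(f)$ is a well-defined function with values in $(-\infty,\infty]$. It is finite near $0$, and finite everywhere if $f$ is. Convexity of $\Phi(f)$, additivity and equivariance are inherited from the integrand.

Let $f_j\to f$ in $\ConvO(\RR^n)$ and $x_j\to x$. Then $f_j(0)\to f(0)$, and the lower bound in Lemma~\ref{lem:slope} allows us to apply Fatou's lemma. Together with \eqref{eq:epi}, it yields
\begin{equation}\label{eq:fatou}
\Phi(f)[x]\le\liminf_{j\to\infty}\Phi(f_j)[x_j].
\end{equation}
The choice $f_j=f$ shows that $\Phi(f)$ is lower semi-continuous, so $\Phi(f)\in\ConvO(\RR^n)$. The choice $x_j=x$ shows that $\Phi(f_j)[x]\to\infty=\Phi(f)[x]$ for $x\notin\dom\Phi(f)$.

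Now let $x\in\interior\dom\Phi(f)$, and pick $\lambda>1$ with $\Phi(f)[\lambda x]<\infty$. Then $\lambda sx\in\dom f$ for $\mu$-almost all $s$, so $\lambda sx\in\overline{\dom f}$ for all $s\in K$. By \eqref{eq:shrink}, the open interval $\{s\in\RR:sx\in\interior\dom f\}$ contains the compact set $K\cup\{0\}$, and hence an interval $[a,b]\supseteq K$ with $a<0<b$. For $s\in[a,b]$ we have $f_j(sx)\to f(sx)$ by Lemma~\ref{lem:epi}, and $|f_j(sx)-f_j(0)|\le C|s|$ for large $j$ by Lemma~\ref{lem:slope}. Dominated convergence gives $\Phi(f_j)[x]\to\Phi(f)[x]$.

So $\Phi(f_j)$ converges pointwise to $\Phi(f)$ outside the boundary of the convex set $\dom\Phi(f)$. This boundary is nowhere dense, and Lemma~\ref{lem:epi} shows that $\Phi$ is continuous.
\end{proof}

\begin{proposition}\label{prop:extra}
Let $c\in\RR$ and let $\mu$ be admissible. The map $\Phi=\Psi_{c,\mu}$
\begin{enumerate}
\item determines $c$ and $\mu$;
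\item is monotone if and only if $\mu(\RR^\times)\le c$;
\item is dually translation-invariant if and only if $\int s\,d\mu(s)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $c=\Phi(1)[0]$. The numbers $\Phi(y\mapsto(y_1-r)_+)[\pm e_1]=\int(\pm s-r)_+\,d\mu(s)$, $r>0$, determine $\mu$ by Lemma~\ref{lem:stieltjes}.

(2) If $\mu(\RR^\times)\le c$, then $\Phi(f)[x]=(c-\mu(\RR^\times))f(0)+\int f(sx)\,d\mu(s)$ is monotone in $f$. Conversely, if $\Phi$ is monotone, then for $t>0$
\[
0\le\Phi\big(\max\{\|\cdot\|,1\}\big)[te_1]-\Phi\big(\|\cdot\|\big)[te_1]=c-\int_{\RR^\times}\min\{t|s|,1\}\,d\mu(s).
\]
As $t\to\infty$, the last integral increases to $\mu(\RR^\times)$.

(3) This follows from additivity, since $\Phi(\ell)=\big(\int s\,d\mu(s)\big)\,\ell$ for linear $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\Psi:\ConvO(\RR^n)\to\ConvO(\RR^n)$ be continuous, additive and $\GL(n)$-equivariant. Since $I_0\notin\ConvO(\RR^n)$, we have $\Psi(0)=0$ by \eqref{eq:zero}. By Proposition~\ref{prop:hinge}, $\Psi$ agrees with some $\Psi_{c,\mu}$ on the dense set of polyhedral functions. As $\Psi_{c,\mu}$ is continuous by Theorem~\ref{thm:model}, the two maps are equal. The remaining assertions are Theorem~\ref{thm:model} and Proposition~\ref{prop:extra}, written in terms of $d\nu=s^2d\mu$.
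\end{proof}

All test functions used above are finite. The proof therefore applies without change to maps from $\Conv(\RR^n,\RR)$ to $\Conv(\RR^n,\RR)$ or to $\ConvO(\RR^n)$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The listed maps clearly have the three properties. Conversely, let $\Psi$ have them. By density, it suffices to identify $\Psi$ on finite functions $f$. Applying $\Psi$ to $f+I_y=f(y)+I_y$ gives
\begin{equation}\label{eq:point}
\Psi(f)[x]=\Psi(f(y))[x]\qquad\text{for } y\in\RR^n,\ x\in\dom\Psi(I_y).
\end{equation}
We treat the two cases of \eqref{eq:zero} in turn.

If $\Psi(0)=I_0$, then $\Psi(g)=\Psi(g)+I_0$ has domain $\{0\}$ for every $g\in\Conv(\RR^n)$. So \eqref{eq:point} holds with $x=0$ for all $y$. Taking $f(z)=z_1$, we see that $\Psi(t)[0]$ is the same for all constants $t$, and hence equals $\Psi(0)[0]=0$. Now \eqref{eq:point} shows that $\Psi(f)=I_0$ for all finite $f$.

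If $\Psi(0)=0$, take $L$, $c$ and $\mu$ from Section~\ref{sec:hinge}. We claim that $\dom\Psi(I_{e_1})\ne\{0\}$. Otherwise, \eqref{eq:point} with $x=0$, $y=e_1$ and $f(z)=z_1$ gives $c=0$. The polyhedral function $p(z)=\|z-e_1\|_\infty$ then satisfies $\Psi(p)[te_1]=-t\int s\,d\mu(s)$ for small $|t|$, so $\Psi(p)[te_1]\le0$ for some $t\ne0$. Since $jp\to I_{e_1}$, we get $\Psi(I_{e_1})[te_1]\le0$ from \eqref{eq:epi}, a contradiction.

Fix $x\neq0$ in $\dom\Psi(I_{e_1})$, choose a linear function $\ell$ with $\ell(x)=1$, and put $\tau=\ell(e_1)$. By \eqref{eq:line} and \eqref{eq:point},
\[
L(g)=\Psi(g\circ\ell)[x]=cg(\tau),\qquad g\in\Conv(\RR,\RR).
\]
Thus $\Psi(f)=cf(\tau\,\cdot)$ for all finite $f$. If $c=0$, then $\Psi\equiv0$. If $c\ne0$, then \eqref{eq:point} says that $f(\tau x)=f(e_1)$ for all finite $f$, so $\tau\neq0$. Finally, $c>0$ because $\Psi(\|\cdot\|^2)$ is convex.
\end{proof}

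\end{document}
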